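\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Minimum R\'enyi entropy of a log-concave variable: all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the least R\'enyi entropy of a log-concave real random variable with given variance, for every order $\alpha\in[0,\infty]$. The minimizer is uniform for $\alpha\le 3/5$ and exponential for $\alpha\ge1$. In between it is a truncated exponential variable whose shape depends on $\alpha$. Using the recent sharp Shannon entropy bound in $\R^n$, we also show that uniform distributions on simplices are the minimizers in dimension $n$ for $\alpha\le\frac{n+1}{n+3}$, and we extend that bound to heavy-tailed convex measures. Applications to quantization and to reverse entropy power inequalities are given.
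\end{abstract}

\maketitle

\section{Introduction}

The R\'enyi entropy of order $\alpha\in(0,\infty)\setminus\{1\}$ of a random vector $X$ with density $f$ is
\[
h_\alpha(X)=\frac1{1-\alpha}\log\int f^\alpha .
\]
It is non-increasing in $\alpha$. Its limits at $\alpha=0,1,\infty$ are the logarithm of the volume of the support, the Shannon entropy $h(X)=-\int f\log f$, and $-\log\|f\|_\infty$. The quantity
\[
J_\alpha(X)=J_\alpha(f)=h_\alpha(X)-\tfrac12\log\det\Cov(X)
\]
is affine invariant and additive for products of densities. We ask for its minimum over log-concave densities, that is, those of the form $e^{-V}$ with $V$ convex.

On the line the symmetric case is understood. By Madiman, Nayar and Tkocz \cite{MNT} and Bia\l obrzeski and Nayar \cite{BN}, the minimizer jumps from the uniform to the two-sided exponential law at $\alpha\approx1.241$. The paper \cite{BN} also settled the non-symmetric case for $\alpha\ge2$, and left $\alpha\in(0,2)$ open. Melbourne, Nayar and Roberto \cite{MNR} then proved that $J_1(X)\ge1$, with equality for the one-sided exponential law. They deduced the case $\alpha>1$ from the comparison
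\begin{equation}\label{eq:FMW}
h_\alpha(X)\ge h(X)-n\Big(1-\frac{\log\alpha}{\alpha-1}\Big),\qquad \alpha>1,
\end{equation}
which holds for log-concave $X$ in $\R^n$ \cite{FMW}. A stability version of their theorem appears in \cite{KD}. As far as we know, the range $0<\alpha<1$ has remained open.

The symmetric case suggests a single jump from the uniform to the exponential law. This is not what happens. For $t>0$ let $X_t$ have density $e^{-x}\mathbf 1_{[-t,t]}(x)/(2\sinh t)$. Then $\Var(X_t)=1-t^2/\sinh^2t$ and
\begin{equation}\label{eq:Jt}
J_\alpha(X_t)=\frac1{1-\alpha}\log\frac{\sinh\alpha t}{\alpha\sinh t}+\log\frac{2\sinh^2t}{\sqrt{\sinh^2t-t^2}} .
\end{equation}
Our main result gives the sharp bound for every order.

\begin{thm}\label{thm:main}
For $\alpha\in(3/5,1)$ the equation
\[
\frac{\alpha\sinh((1-\alpha)t)}{(1-\alpha)\sinh\alpha t}=\frac{t(t\cosh t-\sinh t)}{\sinh^2t-t^2}
\]
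has a unique solution $t_\alpha>0$. Every log-concave real random variable $X$ satisfies
\[
h_\alpha(X)\ge\frac12\log\Var(X)+m(\alpha),\qquad
m(\alpha)=\begin{cases}
\frac12\log12, & 0\le\alpha\le 3/5,\\[2pt]
J_\alpha(X_{t_\alpha}), & 3/5<\alpha<1,\\[2pt]
\frac{\log\alpha}{\alpha-1}, & 1\le\alpha\le\infty,
\end{cases}
\]
where $m(1)=1$ and $m(\infty)=0$. For $\alpha\le3/5$ equality holds exactly for uniform variables. For $3/5<\alpha<1$ it holds exactly for affine images of $X_{t_\alpha}$. For $\alpha\ge1$ it holds for exponential variables.
\end{thm}

\noindent The number $t_\alpha$ increases from $0$ to $\infty$ as $\alpha$ goes from $3/5$ to $1$, so the minimizers interpolate between the two classical laws. For instance, $t_{2/3}\approx3.28$ and $m(2/3)\approx1.213$, while the uniform and exponential laws give $1.242$ and $1.216$. The inequality of \cite{MNR} is not used in the proof, and we recover it by letting $\alpha\uparrow1$.

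We turn to higher dimensions. Put
\[
c_n=\log\frac{(n+1)^{(n+1)/2}(n+2)^{n/2}}{n!},\qquad n\ge0 .
\]
For $n\ge1$ this is the value of $J_\alpha$, for any $\alpha$, at the uniform law on a simplex in $\R^n$. The following was conjectured in \cite{FMS} and proved in a recent preprint of OpenAI.

\begin{thm}[{\cite[Theorem 1.2]{OAI}}]\label{thm:OAI}
Every log-concave density $g$ on $\R^d$ satisfies $J_1(g)\ge d$. Equality holds exactly for invertible affine images of products of one-sided exponential laws.
\end{thm}

\noindent It implies the simplex inequality, which says that $J_0\ge c_n$ for uniform laws on convex bodies. We derive from it a family of sharp bounds containing both inequalities.

\begin{thm}\label{thm:convex}
Let $\beta\ge n+3$ be an integer, and let $f$ be a density on $\R^n$ such that $f^{-1/\beta}:\R^n\to(0,\infty]$ is convex. Then
\[
J_{1-2/\beta}(f)\ge c_{\beta-3}-c_{\beta-3-n},
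\]
with equality for the Pareto density, proportional to $(1+x_1+\dots+x_n)^{-\beta}$ on $[0,\infty)^n$.
\end{thm}

\noindent A log-concave density satisfies the hypothesis for all $\beta$. Letting $\beta\to\infty$ returns the inequality of Theorem \ref{thm:OAI}, while $\beta=n+3$ leads to the following.

\begin{cor}\label{cor:simplex}
If $X$ is log-concave in $\R^n$ and $0\le\alpha\le\frac{n+1}{n+3}$, then
\[
h_\alpha(X)\ge\tfrac12\log\det\Cov(X)+c_n ,
\]
with equality if and only if $X$ is uniform on a simplex.
\end{cor}

\noindent For $\alpha\ge1$, Theorem \ref{thm:OAI} and \eqref{eq:FMW} show that products of exponentials are minimizers. We do not determine the minimum for $n\ge2$ and $\frac{n+1}{n+3}<\alpha<1$. We show in Section \ref{sec:high} that for $1-\frac1{4n}\le\alpha<1$ neither of the two extremal laws is optimal, so an exceptional range of length of order $1/n$ does occur. Theorem \ref{thm:convex} and Corollary \ref{cor:simplex} rely on the preprint \cite{OAI}, whereas Theorem \ref{thm:main} is independent of it.

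\section{Applications}

\subsection{Quantization}
Let $D_N(X)$ be the least value of $\E|X-\pi(X)|^2$ over measurable maps $\pi$ taking at most $N$ values. If $X$ has a density on $\R^n$ and a finite moment of some order greater than two, Zador's theorem \cite[Theorem 6.2]{GL} states that
\[
\lim_{N\to\infty}N^{2/n}D_N(X)=\zeta_n\exp\big(\tfrac2n h_{n/(n+2)}(X)\big).
\]
Here $\zeta_n>0$ depends only on $n$, and $\zeta_1=1/12$. Since $\frac n{n+2}<\frac{n+1}{n+3}$, Corollary \ref{cor:simplex} identifies the log-concave sources that are easiest to quantize.

\begin{cor}
For a log-concave $X$ in $\R^n$,
\[
\lim_{N\to\infty}N^{2/n}D_N(X)\ge\zeta_ne^{2c_n/n}\det\Cov(X)^{1/n},
\]
with equality exactly when $X$ is uniform on a simplex.
\end{cor}

\noindent For $n=1$ the right-hand side is $\Var(X)$, and only Theorem \ref{thm:main} is needed.

\subsection{Reverse EPI}
For real $X$ write $\mathcal N_\alpha(X)=e^{2h_\alpha(X)}$. If $1/3<\alpha<1$, then by \cite{LYZ} the ratio $\mathcal N_\alpha/\Var$ is largest for the density proportional to $(1+x^2)^{-1/(1-\alpha)}$, where it equals
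\[
C(\alpha)=\frac{3\alpha-1}{1-\alpha}\Big(\frac{2\alpha}{3\alpha-1}\Big)^{\frac2{1-\alpha}}B\Big(\frac12,\frac{1+\alpha}{2(1-\alpha)}\Big)^2 ,
\]
with $B$ the Beta function. The reverse entropy power inequalities of \cite{MNR} therefore extend below order one.

\begin{cor}
Let $X,Y$ be uncorrelated log-concave real random variables whose sum has a density. For $1/3<\alpha<1$,
\[
\mathcal N_\alpha(X+Y)\le C(\alpha)e^{-2m(\alpha)}\big(\mathcal N_\alpha(X)+\mathcal N_\alpha(Y)\big).
\]
\end{cor}

\noindent Indeed, $\mathcal N_\alpha(X+Y)\le C(\alpha)(\Var(X)+\Var(Y))$, and Theorem \ref{thm:main} bounds each variance.

\section{Reductions}\label{sec:red}

In this section $0<\alpha<1$ is fixed and $q=1-\alpha$. A \emph{minimizer} is a log-concave density on $\R$ at which $J_\alpha$ attains its infimum over all such densities. We show that minimizers exist, are monotone, and are log-affine near both ends of a bounded support.

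\subsection{The density-quantile function}
Let $f$ be log-concave with distribution function $F$, and put $I=f\circ F^{-1}$ on $(0,1)$. The identity $I'(F(x))=(\log f)'(x)$ holds for one-sided derivatives, so $I$ is positive and concave. Conversely, every positive concave $I$ comes from a log-concave law, unique up to translation, through $(F^{-1})'=1/I$; see \cite[Proposition A.1]{Bob96}. Let $K(u,v)=\min(u,v)-uv$. A change of variables and Hoeffding's covariance formula give
\begin{equation}\label{eq:quantile}
\int f^\alpha=\int_0^1I^{-q}\dd u,\qquad \Var(f)=\int_0^1\!\!\int_0^1\frac{K(u,v)}{I(u)I(v)}\dd u\dd v .
\end{equation}

\begin{lem}\label{lem:exist}
A minimizer exists.
\end{lem}

\begin{proof}
Take a minimizing sequence, scaled so that $I_k(1/2)=1$. By concavity $2\min(u,1-u)\le I_k\le2$, so a subsequence converges pointwise to a positive concave function. Both integrals in \eqref{eq:quantile} are finite for $I=\min(u,1-u)$, which corresponds to the two-sided exponential law. Dominated convergence finishes the proof.
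\end{proof}

\subsection{Decreasing rearrangement}
The decreasing rearrangement $f^\downarrow$ is the function whose superlevel sets are intervals starting at $0$, with the same lengths as those of $f$. It has the same R\'enyi entropies as $f$. It is log-concave when $f$ is, because the length of $\{f>e^{-v}\}$ is concave in $v$ where it is positive. The inequality $\Var(f)\le\Var(f^\downarrow)$ is from \cite{MNR}. We give a proof that also yields the equality case.

\begin{lem}\label{lem:mono}
If $f$ is log-concave and not monotone on its support, then $\Var(f)<\Var(f^\downarrow)$. In particular, minimizers are monotone on their support.
\end{lem}

\begin{proof}
Let $\ell(r)$ and $p(r)$ be the length and the midpoint of $\{f>r\}$, for $0<r<\sup f$. Let $R,R',U$ be independent, with $R,R'$ of density $\ell$ and $U$ uniform on $[-\frac12,\frac12]$. Then $p(R)+\ell(R)U$ has density $f$, so
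\[
\Var(f)=\tfrac1{12}\E\,\ell(R)^2+\tfrac12\E\big(p(R)-p(R')\big)^2 .
\]
The intervals are nested, so $|p(r)-p(r')|\le\frac12|\ell(r)-\ell(r')|$, with equality only if they share an endpoint. For $f^\downarrow$ equality always holds.

If $f$ is not monotone, there are $x<y<z$ inside the support with $f(y)>\max(f(x),f(z))$. The inequality is then strict whenever $\max(f(x),f(z))<r<f(y)$ and $r'<\min(f(x),f(z))$. Such pairs have positive probability.
\end{proof}

\subsection{Truncation}
From now on $f$ is a minimizer. After a reflection and a translation, it has mean zero and is non-increasing on its support, whose endpoints we denote by $x_-<0<x_+$.

\begin{lem}\label{lem:trunc}
We have $x_+<\infty$, and $f$ is bounded away from zero on $(x_-,x_+)$.
\end{lem}

\begin{proof}
Otherwise $(1+x^2)f(x)^q\to0$ as $x\uparrow x_+$; when $x_+=\infty$ this follows from the exponential decay of $f$. Put $\eta=\int_y^{x_+}f^\alpha$. Then $\int_y^{x_+}(1+x^2)f=o(\eta)$ as $y\uparrow x_+$. The normalized restriction $f_y$ of $f$ to $(x_-,y)$ is log-concave and satisfies
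\[
\Var(f_y)=\Var(f)+o(\eta),\qquad \int f_y^\alpha=\int f^\alpha-\eta+o(\eta).
\]
Hence $J_\alpha(f_y)<J_\alpha(f)$ for $y$ close to $x_+$, a contradiction.
\end{proof}

\subsection{First-order conditions}
By Lemma \ref{lem:trunc} we may regard $f$ and $I$ as positive continuous functions on $[x_-,x_+]$ and $[0,1]$. Define
\[
G(x)=\int_x^{x_+}yf(y)\dd y=-\int_{x_-}^xyf(y)\dd y,\qquad \Delta=G-\gamma f^\alpha,\qquad \gamma=\frac{\Var(f)}{\int f^\alpha}.
\]
The function $G$ vanishes at $x_\pm$ and is positive in between. In particular $\Delta(x_\pm)<0$.

The next lemma replaces the degrees of freedom argument of \cite{MNT,MNR}. Its proof integrates the first variation twice, a device familiar from log-concave maximum likelihood estimation \cite{DR}.

\begin{lem}\label{lem:first}
Suppose that $\log f$ is not affine on $[x_-,x_+]$. Then there are $x_-<a\le b<x_+$ and $0\le\lambda_1<\lambda_2$ such that $(\log f)'=-\lambda_1$ on $(x_-,a)$ and $(\log f)'=-\lambda_2$ on $(b,x_+)$, and
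\begin{equation}\label{eq:orth}
\int_{x_-}^a\Delta\,\frac{\varphi(F)}f\dd x=\int_b^{x_+}\Delta\,\frac{\varphi(F)}f\dd x=0\qquad\text{for every affine }\varphi .
\end{equation}
Moreover, $a>0$ and $q\lambda_2b<1$.
\end{lem}

\begin{proof}
We have $G(F^{-1}(u))=\int_0^1K(u,v)I(v)^{-1}\dd v$, since both sides vanish at $0$ and $1$ and have second derivative $-1/I$. Put $\Phi=I^{-2}\cdot(\Delta\circ F^{-1})$. For continuous $\varphi$ on $[0,1]$, formula \eqref{eq:quantile} shows that the derivative of $J_\alpha$ along $I+\varepsilon\varphi$ at $\varepsilon=0$ is
\[
\frac1{\Var(f)}\int_0^1\varphi\,\Phi\dd u .
\]
By minimality, $\int\varphi\Phi\ge0$ for concave $\varphi$. Hence $\int\varphi\Phi=0$ for affine $\varphi$. Also $\int I\Phi=0$, by scale invariance.

Let $H(v)=\int_0^1K(u,v)\Phi(u)\dd u$. Since $K(\cdot,v)$ is concave, $H\ge0$. Furthermore $H''=-\Phi$, and both $H$ and $H'$ vanish at $0$ and $1$, because $\Phi$ is orthogonal to affine functions. As $\Phi(0),\Phi(1)<0$, it follows that $H>0$ at all points of $(0,1)$ close enough to the endpoints.

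Let $\nu=-I''$, which is a non-zero positive measure on $(0,1)$. The functions $I$ and $\int K(\cdot,v)\dd\nu(v)$ differ by an affine function, so
\[
0=\int I\Phi\dd u=\int H\dd\nu .
\]
Thus $H$ vanishes on the support of $\nu$. This support therefore has a least point $u_1>0$ and a greatest point $u_2<1$. At these points $H=H'=0$. Integrating by parts twice, we see that $\Phi$ is orthogonal to affine functions on each of $[0,u_1]$ and $[u_2,1]$. On these intervals $I$ is affine, with slopes $0\ge-\lambda_1>-\lambda_2$. Taking $a=F^{-1}(u_1)$ and $b=F^{-1}(u_2)$ gives \eqref{eq:orth}.

On each of the two intervals $\Delta$ is not identically zero. By \eqref{eq:orth} it changes sign at least twice there, for otherwise we could choose a non-zero affine $\varphi$ with $\Delta\,\varphi(F)\ge0$. On the $i$-th interval,
\[
\Delta'(x)=f(x)^\alpha\big(\gamma\alpha\lambda_i-xf(x)^q\big).
\]
Since $\Delta'<0$ somewhere on $(x_-,a)$, we get $a>0$. On $(b,x_+)$ the function $\Delta$ rises from a negative to a positive value and later falls to $\Delta(x_+)<0$. So there are $b<z_1<z_2<x_+$ with
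\[
z_1f(z_1)^q<\gamma\alpha\lambda_2<z_2f(z_2)^q .
\]
Hence $xe^{-q\lambda_2x}$ is not decreasing on $[b,\infty)$, which means that $q\lambda_2b<1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first minimize $J_\alpha$ among truncated exponential laws. We then prove an auxiliary inequality and use both results to rule out the situation of Lemma \ref{lem:first}. As in \cite{MNR}, the one-variable inequalities are obtained from the signs of Taylor coefficients. We keep the notation $q=1-\alpha$.

\subsection{Truncated exponential laws}
For $0<\alpha<1$ and $t>0$ set
\[
P(t)=\frac{t(t\cosh t-\sinh t)}{\sinh^2t-t^2},\qquad Q_\alpha(t)=\frac{\sinh(qt)/q}{\sinh(\alpha t)/\alpha}.
\]
Note that $Q_\alpha(t)$ is strictly decreasing in $\alpha$. Differentiating \eqref{eq:Jt} gives
\begin{equation}\label{eq:deriv}
\frac{\mathrm d}{\mathrm dt}J_\alpha(X_t)=\frac{Q_\alpha(t)-P(t)}{\sinh t}.
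\end{equation}

\begin{lem}\label{lem:one}
\textup{(i)} If $0<\alpha\le3/5$, then $Q_\alpha>P$ on $(0,\infty)$.

\textup{(ii)} If $3/5<\alpha<1$, there is $t_\alpha>0$ such that $Q_\alpha<P$ on $(0,t_\alpha)$ and $Q_\alpha>P$ on $(t_\alpha,\infty)$. It increases with $\alpha$ and tends to $0$ as $\alpha\downarrow3/5$.

\textup{(iii)} If $2/3\le\alpha<1$, then $2t_\alpha>1+1/q$.
\end{lem}

\begin{proof}
Let $\alpha\ge3/5$ and $p=2-q$. The difference $Q_\alpha-P$ has the same sign as
\begin{align*}
D(t)&=q\sinh(\alpha t)(\sinh^2t-t^2)\big(Q_\alpha(t)-P(t)\big)\\
&=\tfrac\alpha4\sinh((2+q)t)-\big(\tfrac\alpha4+\tfrac q2t^2\big)\sinh pt+\tfrac q2t\cosh pt\\
&\qquad-\big(\tfrac\alpha2+(\alpha-\tfrac q2)t^2\big)\sinh qt-\tfrac q2t\cosh qt .
\end{align*}
Thus $D(t)=\sum_{k\text{ odd}}A(k)t^k/k!$, where
\[
A(x)=\frac\alpha4(2+q)^x-\Big(\frac\alpha4+\frac{qx(x-1)}{2p^2}-\frac{qx}{2p}\Big)p^x-\Big(\frac\alpha2+\Big(\alpha-\frac q2\Big)\frac{x(x-1)}{q^2}+\frac x2\Big)q^x .
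\]
This is an exponential polynomial with coefficients of degrees $0,2,2$. By Rolle's theorem it has at most $1+3+3-1=6$ real zeros, counted with multiplicity \cite[Part V]{PS}. Since $q<p<2+q$ and $\alpha>q/2$, it is negative near $-\infty$ and positive near $+\infty$. So the number of zeros is odd, hence at most $5$.

From $P(t)=1-\frac{t^2}{30}+O(t^4)$ and $Q_\alpha(t)=1-\frac{(2\alpha-1)t^2}6+O(t^4)$ we get
\[
D(t)=\frac{\alpha q(3-5\alpha)}{45}\,t^7+O(t^9).
\]
Therefore $A(1)=A(3)=A(5)=0$, and $A(7)$ has the sign of $3-5\alpha$.

If $\alpha=3/5$, then $A(7)=0$ and
\[
A(9)=0.15\cdot2.4^9-4.65\cdot1.6^9-184.8\cdot0.4^9>76 .
\]
The number of zeros of $A$ in $(9,\infty)$ is even and at most one, so there are none. Hence $D>0$. The monotonicity of $Q_\alpha$ in $\alpha$ gives (i).

If $\alpha>3/5$, then $A(7)<0$. The number of zeros in $(7,\infty)$ is odd and at most two, so there is exactly one, say $k_0$. Every non-zero term in the series for $t^{-k_0}D(t)$ is then strictly increasing in $t$. Since $D$ is negative near $0$ and positive for large $t$, the first claim of (ii) follows. The other two follow from (i) and from the monotonicity and continuity of $Q_\alpha$ in $\alpha$.

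For (iii) we use
\[
P(t)>\frac{t(t-1)\sinh t}{\sinh^2t-t^2},\qquad t>1 .
\]
If $q\le1/4$, take $t=1/q\ge4$. Then $Q_\alpha(t)=(t-1)\sinh1/\sinh(t-1)$, and
\[
\frac{P(t)}{Q_\alpha(t)}>\frac t{\sinh1}\cdot\frac{\sinh(t-1)}{\sinh t}\ge\frac4{\sinh1}\cdot\frac{\sinh3}{\sinh4}>1 .
\]
So $2t_\alpha>2/q>1+1/q$. If $1/4<q\le1/3$, note that $P(3)>0.657$, while $Q_{2/3}(3)=1/\cosh1<0.65$. So $2t_\alpha\ge2t_{2/3}>6>1+1/q$.
\end{proof}

\subsection{An auxiliary inequality}
For $S>0$ let
\[
\rho_\alpha(S)=\frac{\int_0^Se^se^{-\alpha s}\dd s}{\int_0^Se^{-\alpha s}\dd s}=e^{S/2}Q_\alpha(S/2).
\]
This number exceeds $1$ and decreases with $\alpha$.

\begin{lem}\label{lem:aux}
If $0<\alpha\le2/3$, $S>0$ and $\theta\ge0$, then
\[
\int_0^S(y+\theta)e^{-y}\big(e^y-1-\rho_\alpha(S)y\big)\dd y<0 .
\]
\end{lem}

\begin{proof}
We may assume that $\alpha=2/3$, so that $\rho_\alpha(S)=2e^{2S/3}/(e^{S/3}+1)$. The function $w(y)=e^{-y}(e^y-1-\rho_\alpha(S)y)$ changes sign once on $(0,\infty)$, from negative to positive, at some $y_0>0$. Thus $y_0\int_0^Sw\le\int_0^Syw$, and it suffices to treat $\theta=0$. In that case the claim reads
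\[
\tfrac12S^2-1+(1+S)e^{-S}<\rho_{2/3}(S)\big(2-(S^2+2S+2)e^{-S}\big).
\]
Put $S=3z$ and multiply by $e^{3z}(e^z+1)$. We must prove that
\[
4e^{5z}-(18z^2+12z+4)e^{2z}-\big(\tfrac92z^2-1\big)(e^{4z}+e^{3z})-(1+3z)(e^z+1)>0 .
\]
Write the left-hand side as $\sum_kB_kz^k/k!$. Then $B_0=B_1=0$, and for $k\ge2$,
\[
B_k=4\cdot5^k-2^k\big(\tfrac92k^2+\tfrac32k+4\big)-4^k\big(\tfrac9{32}k(k-1)-1\big)-3^k\big(\tfrac12k(k-1)-1\big)-(3k+1).
\]
The values for $k=2,\dots,6$ are $0$, $0$, $162$, $1593$, $10611$.

For $k\ge7$ divide by $5^k$. The sequence $(4/5)^kk(k-1)$ is largest at $k=9,10$, so the second subtracted term is at most $2.72$. The first, third and fourth are bounded by
\[
(2/5)^k\big(\tfrac92k^2+\tfrac32k+4\big),\qquad \tfrac12(3/5)^kk(k-1),\qquad 5^{-k}(3k+1).
\]
These decrease for $k\ge7$, and at $k=7$ they are at most $0.39$, $0.59$ and $0.01$. The total is less than $4$, so $B_k>0$.
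\end{proof}

\subsection{Minimizers are log-affine}

\begin{prop}\label{prop:affine}
For $0<\alpha<1$, every minimizer is uniform or is the density of an affine image of some $X_t$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:mono} and \ref{lem:trunc} it is enough to show that the situation of Lemma \ref{lem:first} cannot occur. Suppose that it does.

Consider either of the intervals $[x_-,a]$ and $[b,x_+]$, and assume that the corresponding $\lambda_i$ is positive. Let $s\in[0,S]$ denote $\lambda_i$ times the distance from its left endpoint, so that $f$ is proportional to $e^{-s}$. On this interval $f$ is an affine function of $F$. Hence \eqref{eq:orth} gives $\int_0^S\Delta\dd s=\int_0^S\Delta e^s\dd s=0$. Since $\int_0^Sf^\alpha(e^s-\rho_\alpha(S))\dd s=0$ by the definition of $\rho_\alpha$, we obtain
\begin{equation}\label{eq:key}
\int_0^SG\cdot\big(e^s-\rho_\alpha(S)\big)\dd s=0 .
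\end{equation}

\emph{Case 1: $\alpha\le2/3$.} We use the interval $[b,x_+]$. There $G$ is a positive multiple of $\int_s^S(y+\theta)e^{-y}\dd y$, where $\theta=\lambda_2b>0$. By Fubini's theorem, the integral in \eqref{eq:key} is a positive multiple of the one in Lemma \ref{lem:aux}. It is therefore negative, a contradiction.

\emph{Case 2: $\alpha>2/3$.} We use the interval $[x_-,a]$. If $\lambda_1=0$, then $\Delta$ is a quadratic polynomial there, and by \eqref{eq:orth} it is orthogonal to $1$ and $x$. It is thus symmetric about the midpoint of the interval. This gives $G(a)=G(x_-)=0$, which is false. So $\lambda_1>0$.

Put $\mu=\lambda_1|x_-|$. Since $f(x)e^{\lambda_1x}$ is non-increasing on $[x_-,\infty)$, a variable $X$ with density $f$ satisfies $\E(X-x_-)\le1/\lambda_1$. That is, $\mu\le1$. Lemma \ref{lem:first} and Lemma \ref{lem:one}(iii) now give
\[
S=\mu+\lambda_1a\le1+\lambda_2b<1+1/q<2t_\alpha .
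\]
On our interval $G$ is a positive multiple of
\[
\int_0^s(\mu-y)e^{-y}\dd y=G_0(s)+\kappa(1-e^{-s}),\qquad G_0(s)=se^{-s}-\frac S{e^S-1}(1-e^{-s}),
\]
for some constant $\kappa$. Since $G_0(S)=0$ and $G(a)>0$, we have $\kappa>0$. With $t=S/2$, direct integration gives
\[
\int_0^SG_0\dd s=2e^{-t}\,\frac{\sinh^2t-t^2}{\sinh t}>0,\qquad \int_0^SG_0e^s\dd s=2t(t\coth t-1).
\]
The ratio of the second integral to the first is $e^tP(t)$. Since $t<t_\alpha$,
\[
\int_0^SG_0\cdot\big(e^s-\rho_\alpha(S)\big)\dd s=e^t\big(P(t)-Q_\alpha(t)\big)\int_0^SG_0\dd s>0 .
\]
Also $\int_0^S(1-e^{-s})(e^s-\rho_\alpha(S))\dd s>0$. Indeed, up to a positive factor this is the covariance of the increasing functions $(1-e^{-s})e^{\alpha s}$ and $e^s$ under the density proportional to $e^{-\alpha s}$ on $[0,S]$. So the integral in \eqref{eq:key} is positive, again a contradiction.
\end{proof}

\subsection{Conclusion}
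Let $0<\alpha<1$. A minimizer exists by Lemma \ref{lem:exist}, and Proposition \ref{prop:affine} lists the candidates. As $t\downarrow0$, $J_\alpha(X_t)$ tends to $\frac12\log12$, the value at the uniform law. By \eqref{eq:deriv} and Lemma \ref{lem:one}, it is strictly increasing in $t$ when $\alpha\le3/5$. When $\alpha>3/5$, it is strictly decreasing on $(0,t_\alpha]$ and strictly increasing afterwards. This proves the theorem for $0<\alpha<1$, including the equality cases. The case $\alpha=0$ follows from $h_0\ge h_{1/2}$.

For $3/5<\alpha<1$ we now have $J_\alpha(X)\ge J_\alpha(X_{t_\alpha})\ge J_1(X_{t_\alpha})$. As $\alpha\uparrow1$, Lemma \ref{lem:one}(iii) gives $t_\alpha\to\infty$. Since
\[
h(X_t)=\log(2\sinh t)+1-t\coth t\to1,\qquad \Var(X_t)\to1\qquad(t\to\infty),
\]
we obtain $J_1(X)\ge1$. For $\alpha>1$ we apply \eqref{eq:FMW}, as in \cite{MNR}. A direct computation shows that the exponential law gives equality for $\alpha\ge1$. \qed

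\section{Higher dimensions}\label{sec:high}

\subsection{Proof of Theorem \ref{thm:convex}}
We apply Theorem \ref{thm:OAI} to a homogeneous extension of $f^{-1/\beta}$. When $f$ is uniform, this is the cone construction of \cite{Kla,FMS,OAI}. Related ways of attaching a convex body to a density go back to Ball \cite{Ball} and Bobkov \cite{Bob10}.

Suppose first that $\beta=n+3$. Write $f=W^{-(n+3)}$ with $W$ convex. The integrability of $f$ implies, as is standard, that $W(y)\ge\varepsilon(1+|y|)$ for some $\varepsilon>0$. Hence $\Cov(f)$ and
\[
Z=\int W^{-(n+1)}=\int f^{(n+1)/(n+3)}
\]
are finite. The function $(z,r)\mapsto rW(z/r)$ is convex on $\R^n\times(0,\infty)$, so
\[
g(z,r)=\frac1{n!\,Z}\,e^{-rW(z/r)}\,\mathbf 1_{\{r>0\}}
\]
is log-concave. The substitution $z=ry$ shows that $g$ is the density of $\xi=\Gamma\eta$, where $\eta=(Y,1)/W(Y)$, the vector $Y$ has density $W^{-(n+1)}/Z$, and $\Gamma$ is independent of $Y$ with density $s^ne^{-s}/n!$ on $(0,\infty)$. In particular,
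\[
h(g)=\log(n!\,Z)+n+1 .
\]
Since $\E\Gamma^2=(n+1)(n+2)$, the matrix $M=\E\,\xi\xi^{T}$ satisfies
\[
M=\frac{(n+1)(n+2)}Z\int(y,1)(y,1)^Tf(y)\dd y,\qquad \det M=\Big(\frac{(n+1)(n+2)}Z\Big)^{n+1}\det\Cov(f).
\]
Let $v=\E\xi$. For every $\theta\in\R^{n+1}$,
\begin{equation}\label{eq:CS}
\langle\theta,v\rangle^2=(n+1)^2\big(\E\langle\theta,\eta\rangle\big)^2\le(n+1)^2\,\E\langle\theta,\eta\rangle^2=\frac{n+1}{n+2}\langle M\theta,\theta\rangle .
\end{equation}
Hence $\langle M^{-1}v,v\rangle\le\frac{n+1}{n+2}$, and
\[
\det\Cov(g)=\big(1-\langle M^{-1}v,v\rangle\big)\det M\ge\frac{\det M}{n+2}.
\]
Theorem \ref{thm:OAI} in dimension $n+1$ now yields
\[
(n!\,Z)^2\ge\det\Cov(g)\ge(n+1)^{n+1}(n+2)^nZ^{-(n+1)}\det\Cov(f).
\]
Since $h_{(n+1)/(n+3)}(f)=\frac{n+3}2\log Z$, this is the desired inequality.

Equality holds exactly when two conditions are met. First, \eqref{eq:CS} is an equality for some $\theta\ne0$, which means that $W$ is affine on the interior of the support of $f$. Second, $g$ is an affine image of a product of exponential laws.

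For general $\beta$ let $k=\beta-3-n\ge1$. Multiply $f$ by the uniform density on the simplex $\{w\in[0,\infty)^k:\sum w_j\le1\}$. The product satisfies the hypothesis in dimension $n+k=\beta-3$. By the first part and additivity,
\[
J_{1-2/\beta}(f)+c_k\ge c_{n+k}.
\]

Finally let $f$ be the Pareto density, with $k\ge0$. The function $W$ attached to the product is affine on its support. The corresponding $g$ is proportional to $e^{-C(r+\sum z_i)}$, for some $C>0$, on the cone
\[
\Big\{(z,w,r):\ z_i\ge0,\ w_j\ge0,\ r-\sum w_j\ge0\Big\}.
\]
In the coordinates $(z,w,r-\sum w_j)$ this is a product of exponential densities, so equality holds. \qed

\subsection{Proof of Corollary \ref{cor:simplex}}
If $f=e^{-V}$ with $V$ convex, then $W=e^{V/(n+3)}$ is convex. So for $\alpha\le\frac{n+1}{n+3}$,
\[
J_\alpha(f)\ge J_{(n+1)/(n+3)}(f)\ge c_n .
\]
If equality holds, then $W$ is affine on the support. As $\log W$ is convex, $W$ must be constant there, so $f$ is uniform on a convex body. The support of $g$ is the cone over this body. By the equality case of Theorem \ref{thm:OAI} the cone is simplicial, so the body is a simplex. Conversely, simplices give equality. \qed

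\subsection{The remaining orders}
In the class of Theorem \ref{thm:convex}, the function $\alpha\mapsto\prod_{i=1}^n(\alpha\beta-i)\int f^\alpha$ is log-concave on $(n/\beta,\infty)$ by \cite{FLM}. It is log-affine for the Pareto density $f_0$. Hence $h_\alpha(f)-h_\alpha(f_0)$ is non-decreasing in $\alpha$, and $f_0$ minimizes $J_\alpha$ for all $\alpha\ge1-2/\beta$. For $\beta=n+3$ this settles every order in that class: simplices are minimizers up to $\frac{n+1}{n+3}$, and $f_0$ is a minimizer from there on. It also shows that enlarging the range in Corollary \ref{cor:simplex} requires more than the convexity of $f^{-1/(n+3)}$.

For log-concave laws, let $n\ge2$ and $0<q=1-\alpha\le\frac1{4n}$. Consider the product of $n$ copies of $X_{t_\alpha}$. Since $J_\alpha(X_t)$ is strictly increasing on $[t_\alpha,\infty)$ and tends to $\frac{\log\alpha}{\alpha-1}$, this product satisfies
\[
J_\alpha=n\,m(\alpha)<n\,\frac{\log\alpha}{\alpha-1}\le n+\frac{nq}{2(1-q)}\le n+\frac17 .
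\]
On the other hand, $n!\le e\,n^{n+1/2}e^{-n}$ gives
\[
c_n-n\ge\frac{n+1}2\log\Big(1+\frac1n\Big)+\frac n2\log\Big(1+\frac2n\Big)-1\ge\log2-\frac12>\frac17 .
\]
So the product beats both the exponential law and the simplex. We do not know the minimizers in this range. In view of Theorem \ref{thm:main}, it is natural to ask whether they are always log-affine on a simplex.

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math. 88 (1988).

\bibitem{BN} M. Bia\l obrzeski and P. Nayar, \emph{R\'enyi entropy and variance comparison for symmetric log-concave random variables}, arXiv:2108.10100.

\bibitem{Bob96} S. G. Bobkov, \emph{Extremal properties of half-spaces for log-concave distributions}, Ann. Probab. 24 (1996).

\bibitem{Bob10} S. G. Bobkov, \emph{Convex bodies and norms associated to convex measures}, Probab. Theory Related Fields 147 (2010).

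\bibitem{DR} L. D\"umbgen and K. Rufibach, \emph{Maximum likelihood estimation of a log-concave density and its distribution function: basic properties and uniform consistency}, Bernoulli 15 (2009).

\bibitem{FLM} M. Fradelizi, J. Li and M. Madiman, \emph{Concentration of information content for convex measures}, Electron. J. Probab. 25 (2020), arXiv:1512.01490.

\bibitem{FMW} M. Fradelizi, M. Madiman and L. Wang, \emph{Optimal concentration of information content for log-concave densities}, in High Dimensional Probability VII, Birkh\"auser, 2016.

\bibitem{FMS} M. Fradelizi and F. Mar\'in Sola, \emph{Entropy, slicing problem and functional Mahler's conjecture}, arXiv:2406.07406.

\bibitem{GL} S. Graf and H. Luschgy, \emph{Foundations of Quantization for Probability Distributions}, Lecture Notes in Math. 1730, Springer, 2000.

\bibitem{Kla} B. Klartag, \emph{Isotropic constants and Mahler volumes}, Adv. Math. 330 (2018).

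\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, \emph{Cram\'er--Rao and moment-entropy inequalities for R\'enyi entropy and generalized Fisher information}, IEEE Trans. Inform. Theory 51 (2005).

\bibitem{MNT} M. Madiman, P. Nayar and T. Tkocz, \emph{Sharp moment-entropy inequalities and capacity bounds for symmetric log-concave distributions}, IEEE Trans. Inform. Theory 67 (2021), arXiv:1811.00345.

\bibitem{MNR} J. Melbourne, P. Nayar and C. Roberto, \emph{Minimum entropy of a log-concave variable with fixed variance}, arXiv:2309.01840.

\bibitem{OAI} OpenAI, \emph{A sharp entropy bound and the simplex inequality for isotropic constants}, preprint, October 5, 2026, github.com/openai/math.

\bibitem{PS} G. P\'olya and G. Szeg\H o, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem{KD} Vu Khac Ky and Anh Dang, \emph{Sharp reverse entropy power inequalities and linear stability on the line}, arXiv:2612.48466.

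\end{thebibliography}

\end{document}
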